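\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}

\title{Top curve criteria for tightness of discrete Gibbsian line ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition, involving only the top curve, for a sequence of non-crossing random walk line ensembles on an open interval to be tight. In particular, such a sequence converges to a given infinite Brownian Gibbsian line ensemble as soon as its top curve does so in finite-dimensional distributions. Earlier results of this kind required the top curve to follow a parabola on the whole real line, which excludes limits such as the Airy wanderer line ensembles. We also show that global curvature can be replaced by a local hypothesis, namely that the top curve has a lower tail thinner than any Gaussian. For log-concave jumps, Tracy--Widom fluctuations at just three times imply that all curves are tight between the outer two. Finally, we prove that on a bounded interval the limiting one-point marginals of the top curve do not determine whether the sequence is tight.
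\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

\subsection{Gibbsian line ensembles}

A line ensemble is a random family of continuous curves on a common interval. It has the \emph{Brownian Gibbs property} if its curves are ordered and, given everything outside a bounded window, they behave inside the window like Brownian bridges conditioned not to meet. Corwin and Hammond \cite{CH} introduced this property in their construction of the Airy line ensemble. Discrete models have an analogous property with random walk bridges. In these models one usually knows much more about the top curve than about the others, so it is natural to ask which information about the top curve makes a sequence of ensembles tight.

An answer for Bernoulli walks was given in \cite{Ber}. Serio \cite[Theorem 1.1]{Ser} extended it to log-concave integer jumps that admit a KMT coupling. In his theorem the domains grow to $\R$, and the rescaled top curve at each integer time $m$ is assumed to lie within $|m|^\theta+O(1)$ of $-\lambda m^2$, where $\theta<2$ and $\lambda>0$. The conclusion is that all curves are tight and that all subsequential limits are Brownian Gibbsian. Parabolic hypotheses are also used in \cite{DW} for soft interactions, and in \cite{ACH} for a Gibbs property without monotone couplings. Tightness of the top curve alone was treated in \cite{CD,BCD}.

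The parabola keeps the lower curves from escaping to $-\infty$, but it is restrictive. Aggarwal and Huang \cite{AH} proved that a Brownian Gibbsian ensemble with a parabolic top curve is a parabolic Airy line ensemble, up to scaling and an affine shift. The Airy wanderer ensembles \cite{AFM,CH,Dim1} motivated the term $|m|^\theta$ in \cite{Ser}, yet their top curves decay only linearly, so they are not covered. Neither are ensembles on a half-line \cite{DY} or on a bounded interval. For these cases Dimitrov \cite{Dim2} proved a criterion for interlacing geometric walks that assumes one-point tightness of \emph{every} curve. He pointed out that one-point tightness of the top curve is not enough on a bounded interval. The convergence theorem of \cite{DNV} also takes all curves as input.

In this paper we show that the top curve decides tightness on every open interval, with no assumption on its shape. Dimitrov and Matetski \cite{DM} proved that the law of a Brownian Gibbsian ensemble is determined by its top curve. They proposed to obtain limit theorems by proving convergence of the top curve and then, separately, tightness of the ensemble. For non-crossing random walks our main theorem makes the second step automatic, whatever the limiting ensemble is.

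\subsection{Main results}\label{S1.2}

Write $\ii{a,b}=[a,b]\cap\Z$. As in \cite{Ser}, the jump law $\mu=\exp(-H^{\mathrm{RW}})$ is a probability measure whose support is an integer interval $\ii{\alpha,\beta}$ with $-\infty\le\alpha<\beta\le\infty$. A family $L_1\ge\dots\ge L_K$ of random integer-valued paths on $\ii{a,b}$ is \emph{$H^{\mathrm{RW}}$-Gibbsian} if the following holds. Given $L_K$ and the values of all paths at $a$ and $b$, the paths $L_1,\dots,L_{K-1}$ are distributed as independent $\mu$-random walk bridges conditioned on $L_1\ge\dots\ge L_K$. Nothing is assumed about the law of $L_K$.

\begin{assumption}\label{A1}
The law $\mu$ has mean $p$ and is in the domain of attraction of the normal law. That is, there is a continuous positive function $n\mapsto v_n$ on $[1,\infty)$ such that $(\xi_1+\dots+\xi_{\lfloor n\rfloor}-pn)/v_n$ converges weakly to a standard Gaussian, where the $\xi_i$ are independent with law $\mu$.
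\end{assumption}

If $\mu$ has finite variance $\sigma^2$, one takes $v_n=\sigma\sqrt n$. Replacing $\mu$ by an exponential tilt does not change the Gibbs property. Up to such a tilt, Assumption \ref{A1} costs nothing in the diffusive scaling of \cite{Ser}; see Proposition \ref{Tilt}.

\begin{assumption}\label{A2}
For each $N$, $(L^N_1,\dots,L^N_{K_N})$ is $H^{\mathrm{RW}}$-Gibbsian on $\ii{a_N,b_N}$, and $K_N\to\infty$. There are an open interval $\Lambda\subseteq\R$ and real numbers $n=n_N\to\infty$ such that each compact subset of $\Lambda$ lies in $[a_N/n,b_N/n]$ for large $N$.
\end{assumption}

Fix centering constants $c_N\in\R$, interpolate the paths linearly, and set
\[
f_i^N(t)=\frac{L_i^N(tn)-ptn-c_N}{v_n},\qquad h^N(t)=f_1^N([t]),\qquad [t]=\frac{\lfloor tn\rfloor}{n}.
\]
We extend $f_i^N$ by constants outside $[a_N/n,b_N/n]$ and put $f_i^N=0$ for $i>K_N$. Then $f^N=(f_i^N)_{i\ge1}$ is a random element of $C(\N\times\Lambda)$, which carries the topology of uniform convergence on compact sets. Assumptions \ref{A1} and \ref{A2} are in force throughout, except in Proposition \ref{Tilt}.

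\begin{theorem}\label{Main}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The sequence $(f^N)$ is tight.
\item Every subsequence has a further subsequence along which $h^N$ converges in finite-dimensional distributions to the top curve of some $\N$-indexed Brownian Gibbsian line ensemble on $\Lambda$.
\end{enumerate}
If they hold, every subsequential limit of $(f^N)$ has the Brownian Gibbs property. Moreover, let $\cL$ be any $\N$-indexed Brownian Gibbsian line ensemble on $\Lambda$. Then $f^N$ converges weakly to $\cL$ if and only if $h^N$ converges to $\cL_1$ in finite-dimensional distributions.
\end{theorem}

For the parabolic Airy line ensemble, the last statement contains \cite[Theorem 1.2]{Ser}. It applies equally to the parabolic versions of the Airy wanderer ensembles, and of the half-space Airy ensembles on $(0,\infty)$.

Often only one-point information is available. Call $t\in\Lambda$ a \emph{tight time} if the sequence $h^N(t)$ is tight. Call it a \emph{thin time} if in addition
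\begin{equation}\label{thin}
\liminf_{x\to\infty}\ x^{-2}\log\ \limsup_{N\to\infty}\pr\big(h^N(t)\le-x\big)=-\infty .
\end{equation}
Tracy--Widom laws have lower tails $\exp(-(c+o(1))x^3)$ \cite{RRV}. Thus $t$ is thin if $h^N(t)$ converges to one of them, with any location and scale, or to a law that stochastically dominates one of them.

\begin{theorem}\label{OnePoint}
Suppose that each of the two ends of $\Lambda$ is the limit of a sequence $(t_m)$ of tight times with one of the following properties:
\begin{enumerate}[label=(\alph*)]
\item every $t_m$ is thin;
\item $\lim_m\limsup_N\pr\big(h^N(t_m)\ge-A(1+|t_m|)\big)=0$ for every $A>0$;
\item $|t_m|\to\infty$, and $\lim_m\limsup_N\pr\big(|h^N(t_m)-z_m|\ge|t_m|^{1/2}\big)=0$ for some constants $z_m$.
\end{enumerate}
Then $(f^N)$ is tight, and every subsequential limit has the Brownian Gibbs property.
\end{theorem}

The main case is (a), which requires no global shape and no uniformity in $m$. Case (b) shows that the result contains \cite[Theorem 1.1]{Ser}. For the log-concave laws considered there, thin tails give a fully local statement.

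\begin{theorem}\label{Three}
Suppose that $H^{\mathrm{RW}}$ is convex. Let $t_1<t_2<t_3$ be tight times, with $t_1$ and $t_3$ thin. Then $(f^N)$ is tight in $C(\N\times(t_1,t_3))$, and every subsequential limit has the Brownian Gibbs property.
\end{theorem}

Two times do not suffice (Remark \ref{Two}). One might hope that one-point tightness alone is enough when $\Lambda=\R$, or that condition (ii) of Theorem \ref{Main} can be replaced by a condition on limiting one-point marginals. Both hopes are false.

\begin{theorem}\label{Counter}
Let $\mu$ be uniform on $\{0,1\}$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Lambda=\R$ and $\lambda>0$. There is a sequence $(f^N)$ that is not tight, although $f_1^N$ converges weakly to $E+W(t)-\lambda|t|$. Here $W$ is a two-sided Brownian motion and $E$ is an independent exponential variable of rate $2\lambda$.
\item Let $\Lambda=(0,1)$. There are two sequences of ensembles, one convergent and one not tight, for which $h^N(t)$ has the same weak limit at every $t\in\Lambda$.
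\end{enumerate}
\end{theorem}

By part (i), the exponents $2$, $1$ and $1/2$ in \eqref{thin}, (b) and (c) are optimal. We do not know whether part (ii) holds on $\R$, or whether convexity is needed in Theorem \ref{Three}. Our last result justifies Assumption \ref{A1}.

\begin{proposition}\label{Tilt}
Suppose only that Assumption \ref{A2} holds, and let $p\in(\alpha,\beta)$. If the sequence $n^{-1/2}(L_1^N(\lfloor tn\rfloor)-ptn-c_N)$ is tight for three values of $t\in\Lambda$, then some exponential tilt of $\mu$ has mean $p$ and finite variance.
\end{proposition}

The proofs add one curve at a time, a strategy also used in \cite{ACH}. We show that the induction can stop after $k$ curves for only one reason: with positive probability, the limit of these curves is a system of $k$ non-intersecting Brownian bridges with nothing beneath it, near one end of $\Lambda$. The center of mass of such a system has a Gaussian part, which contradicts the hypotheses of Theorem \ref{OnePoint}. For Theorem \ref{Main} we detect the missing floor by a Cameron--Martin identity and use the uniqueness theorem of \cite{DM}. The idea of probing curve $k+1$ with observables of the top $k$ curves is from \cite{DM}, and a related integration by parts formula appears in \cite{DS}.

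Outside Theorem \ref{Three} we use no monotone coupling. Its place is taken by the Harris inequality for free walks, applied to conditioned walks for instance in \cite{Car,OV}, and by a correlation inequality for permutations due to Johnson, Leader and Long \cite{JLL}.

\section{Line ensembles}\label{S2}

In this section we recall the Gibbs properties, state the main technical results, and deduce Theorems \ref{Main} and \ref{OnePoint} from them.

\subsection{The Brownian Gibbs property}

Let $\Sigma=\ii{1,K}$ with $K\le\infty$. A $\Sigma$-indexed line ensemble on $\Lambda$ is a random element $X$ of $C(\Sigma\times\Lambda)$. Set $X_0=\infty$, and set $X_{K+1}=-\infty$ if $K<\infty$.

\begin{definition}
The ensemble $X$ has the \emph{Brownian Gibbs property} if $X_1>X_2>\cdots$ almost surely and the following holds for all finite $\ii{j,k}\subseteq\Sigma$ and all $[a,b]\subset\Lambda$. Given $X$ outside $\ii{j,k}\times(a,b)$, the curves $X_j,\dots,X_k$ on $[a,b]$ are distributed as independent Brownian bridges of variance $1$, conditioned on $X_{j-1}>X_j>\dots>X_{k+1}$. The \emph{partial} Brownian Gibbs property asks this only for $k<K$.
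\end{definition}

\begin{theorem}[{\cite[Theorem 2.10]{DM}}]\label{Unique}
Let two line ensembles with the same index set $\Sigma$, on the same interval, have the partial Brownian Gibbs property. If their top curves have the same finite-dimensional distributions, then they have the same law.
\end{theorem}

The next two lemmas distinguish an ensemble with exactly $k$ curves from a larger one. For $[t-\delta,t+\delta]\subset\Lambda$ and $R>0$, define
\[
\Phi_R(X_1,\dots,X_k)=\exp\Big(R\sum_{i=1}^k\big(X_i(t-\delta)-2X_i(t)+X_i(t+\delta)\big)-k\delta R^2\Big).
\]

\begin{lemma}\label{CM}
Let $X$ have the Brownian Gibbs property and at least $k$ curves, and put $\theta(r)=\delta-|r-t|$. Then
\[
\ex\,\Phi_R(X_1,\dots,X_k)=\pr\big(X_k-X_{k+1}>R\theta\text{ on }[t-\delta,t+\delta]\big).
\]
This equals $1$ if $X$ has exactly $k$ curves, and otherwise tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
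Condition on $X$ outside $\ii{1,k}\times(t-\delta,t+\delta)$. Let $B=(B_1,\dots,B_k)$ be independent bridges with the given endpoints, and let $\mathcal A$ be the set of strictly ordered $k$-tuples of paths above $X_{k+1}$. By the Cameron--Martin formula, $\Phi_R$ is the density of the law of $(B_i-R\theta)_{i\le k}$ with respect to that of $B$. Since $\theta\ge0$,
\[
\ex\big[\Phi_R(B)\mathbf 1_{\mathcal A}(B)\big]=\pr\big((B_i-R\theta)_{i\le k}\in\mathcal A\big)=\pr\big(B\in\mathcal A,\ B_k-R\theta>X_{k+1}\big).
\]
Divide by $\pr(B\in\mathcal A)$ and take expectations.
\end{proof}

\begin{lemma}\label{Mass}
Let $Y_1,\dots,Y_k$ be Brownian bridges on $[a,b]$ with strictly ordered, possibly random, endpoints, conditioned only on avoiding one another. Let $\bar Y$ be their average and let $t\in(a,b)$. Then
\[
G=\bar Y(t)-\frac{b-t}{b-a}\bar Y(a)-\frac{t-a}{b-a}\bar Y(b)
\]
is a centered Gaussian of variance $\frac{(t-a)(b-t)}{k(b-a)}$, independent of $Y_1(t)-G$. In particular, there are $c,C>0$ such that $\pr(Y_1(t)<-x)\ge ce^{-Cx^2}$ for all $x\ge0$.
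\end{lemma}

\begin{proof}
For independent bridges with given endpoints, the average is a bridge of variance $1/k$ and is independent of the differences from the average. The avoidance event depends only on these differences, which proves the first claim. For the second, choose $M$ with $\pr(Y_1(t)-G\le M)\ge1/2$ and intersect this event with $\{G<-x-M\}$.
\end{proof}

\subsection{Discrete Gibbsian line ensembles}

Further conditioning in the definition of Section \ref{S1.2} gives the following. Take a block of consecutive curves with indices less than $K$, and a subinterval. Given everything else, this block consists of independent bridges conditioned not to cross each other or the two neighboring curves. In particular, the top $k+1$ curves form an $H^{\mathrm{RW}}$-Gibbsian ensemble. They remain one after conditioning on an event determined by $L_{k+1}$. Mixtures of $H^{\mathrm{RW}}$-Gibbsian laws are also $H^{\mathrm{RW}}$-Gibbsian.

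We call the points of $n^{-1}\Z$ \emph{grid times}. We will resample between random grid times $s<t$, where $s$ is the first time in one window at which a curve is above a given level and $t$ is the last such time in a later window. This is legitimate because the event $\{(s,t)=(s_0,t_0)\}$ is determined by the curves outside $(s_0,t_0)$.

\subsection{Main technical results}

A sequence of real random variables is \emph{tight from above} if its positive parts are tight, and \emph{tight from below} if its negative parts are tight.

\begin{definition}
The sequence $(f^N)$ is \emph{$0$-good} if $\max_If_1^N$ is tight from above for each compact $I\subset\Lambda$. For $k\ge1$, it is \emph{$k$-good} if it is $(k-1)$-good, $(f_k^N)$ is tight in $C(\Lambda)$, and for each compact $I\subset\Lambda$,
\begin{equation}\label{sep}
\lim_{\rho\downarrow0}\limsup_{N\to\infty}\pr\Big(\min_I\big(f_k^N-f_{k+1}^N\big)\le\rho\Big)=0.
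\end{equation}
Curve $k$ is \emph{anchored} if for all $b\in\Lambda$ and $\epsilon>0$ there are $M>0$ and compact intervals $I_-\subset\Lambda\cap(-\infty,b)$ and $I_+\subset\Lambda\cap(b,\infty)$ such that
\[
\limsup_{N\to\infty}\pr\Big(\max_{I_\pm}f_k^N<-M\Big)\le\epsilon .
\]
\end{definition}

\begin{proposition}\label{NoBigMax}
If there are three tight times, then $(f^N)$ is $0$-good.
\end{proposition}

\begin{theorem}\label{Step}
Let $k\ge1$. If $(f^N)$ is $(k-1)$-good and curve $k$ is anchored, then $(f^N)$ is $k$-good.
\end{theorem}

\begin{theorem}\label{Dichotomy}
Let $k\ge1$ and suppose that $(f^N)$ is $k$-good.
\begin{enumerate}[label=(\roman*)]
\item Every subsequential limit of $(f_1^N,\dots,f_k^N)$ has the partial Brownian Gibbs property.
\item Suppose that curve $k+1$ is not anchored. Then there are a subsequential limit $X$ of $(f_1^N,\dots,f_k^N)$, a $\ii{1,k}$-indexed line ensemble $Y$ on $\Lambda$, and $\kappa>0$ such that
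\begin{equation}\label{dom}
\mathrm{Law}(X)\ge\kappa\,\mathrm{Law}(Y),
\end{equation}
and the restriction of $Y$ to some interval $J$ of the form $\Lambda\cap(b,\infty)$ or $\Lambda\cap(-\infty,b)$, $b\in\Lambda$, has the full Brownian Gibbs property.
\end{enumerate}
\end{theorem}

The two theorems are proved in Section \ref{S4}, and the proposition in Section \ref{S5}.

\subsection{Proof of Theorems \ref{Main} and \ref{OnePoint}}\label{S2.4}

We begin with two observations. First, suppose that $(f^N)$ is $0$-good and all curves are anchored. By Theorem \ref{Step} it is $k$-good for every $k$, and hence tight. By Theorem \ref{Dichotomy}(i), the top $k$ curves of any subsequential limit have the partial Brownian Gibbs property. Letting $k\to\infty$ in the conditioning, by martingale convergence, we see that the limit has the Brownian Gibbs property. This applies in particular when $(f^N)$ is tight, because a tight sequence is $0$-good with all curves anchored.

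Second, suppose that tight times accumulate at both ends of $\Lambda$, but $(f^N)$ is not tight. By Proposition \ref{NoBigMax} the sequence is $0$-good, and curve $1$ is anchored. So there is a first curve $k+1\ge2$ that is not anchored. The sequence is then $k$-good, and Theorem \ref{Dichotomy}(ii) provides $X$, $Y$, $\kappa$ and $J$. In both proofs below we rule out these objects.

\begin{proof}[Proof of Theorem \ref{Main}]
By the first observation, (i) implies the Brownian Gibbs property of all subsequential limits, and hence (ii).

Assume (ii), so that every time is tight. Suppose that (i) fails, and take $k,X,Y,\kappa,J$ as above. Apply (ii) to the subsequence that defines $X$. This gives an $\N$-indexed Brownian Gibbsian ensemble $\cL$ whose top curve has the law of $X_1$. By Theorems \ref{Dichotomy}(i) and \ref{Unique}, $X$ has the law of $(\cL_1,\dots,\cL_k)$. Choose $[t-\delta,t+\delta]\subset J$. By \eqref{dom} and Lemma \ref{CM},
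\[
\ex\,\Phi_R(\cL_1,\dots,\cL_k)=\ex\,\Phi_R(X)\ge\kappa\,\ex\,\Phi_R(Y)=\kappa\qquad\text{for all }R>0.
\]
By the same lemma, the left side tends to $0$ as $R\to\infty$. This contradiction proves (i).

Finally, suppose that $h^N\to\cL_1$ in finite-dimensional distributions, with $\cL$ as in the last statement. Then (ii) holds, so $(f^N)$ is tight. Each subsequential limit is Brownian Gibbsian with top curve distributed as $\cL_1$, so it has the law of $\cL$ by Theorem \ref{Unique}. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OnePoint}]
Suppose that $(f^N)$ is not tight and take $k,X,Y,\kappa,J$ as above. By symmetry, assume that $J$ is adjacent to the right end of $\Lambda$, and let $(t_m)$ be the sequence for that end. Fix $a<a'$ in $J$. We may assume that $t_m>a'$ for all $m$. By \eqref{dom} and the portmanteau theorem,
\begin{equation}\label{port}
\limsup_{N\to\infty}\pr\big(h^N(t_m)\in O\big)\ge\kappa\,\pr\big(Y_1(t_m)\in O\big)\qquad\text{for every open }O\subseteq\R.
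\end{equation}
Lemma \ref{Mass} now shows that no $t_m$ is thin, so (a) fails.

Next apply Lemma \ref{Mass} on $[a,t_m]$ at the time $a'$. It gives
\[
\frac{a'-a}{t_m-a}\,\bar Y(t_m)=\bar Y(a')-\frac{t_m-a'}{t_m-a}\,\bar Y(a)-G_m,\qquad \ex G_m^2\le a'-a.
\]
Hence $\bar Y(t_m)/(1+|t_m|)$ is tight in $m$. Since $Y_1\ge\bar Y$, \eqref{port} shows that (b) fails.

Lastly, if $t_m\to\infty$, apply Lemma \ref{Mass} on $[a,2t_m-a]$. Then $Y_1(t_m)$ has an independent centered Gaussian summand $G'_m$ of variance $(t_m-a)/2k$. Therefore $\pr(|Y_1(t_m)-z_m|>t_m^{1/2})\ge\pr(|G_m'|>t_m^{1/2})$. The right side is bounded away from $0$, so (c) fails as well.
\end{proof}

\section{Properties of random walks and bridges}\label{S3}

The goal of this section is Proposition \ref{Bridge}. It controls one bridge between a regular ceiling and a completely arbitrary floor.

\subsection{Classical facts}

Let $S$ be the linearly interpolated walk that makes a step $(\xi-p)/v_n$, with $\xi\sim\mu$, in each time interval of length $1/n$. Under $\pr_x$ it starts from $x$. Constraints on paths are imposed at grid times. The letters $c,C$ denote positive constants that depend only on $\mu$, $(v_n)$ and the parameters fixed in the statement at hand. We use the following facts, which also hold for the time-reversed walk.

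\begin{enumerate}[label=(F\arabic*)]
\item Under $\pr_0$, the walk $S$ converges weakly to Brownian motion \cite{Sko}. In particular, $n\,\pr(|\xi-p|>\epsilon v_n)\to0$ for every $\epsilon>0$. The function $v_n$ is regularly varying with index $1/2$ \cite[Chapter 2]{IL}.

\item The local limit theorem \cite[Theorem 4.2.1]{IL}: $v_n\pr_0(S(t)=y)-(2\pi t)^{-1/2}e^{-y^2/2t}\to0$, uniformly over grid times $t$ in a compact subset of $(0,\infty)$ and over $y$ with $v_ny+pnt\in\Z$. Consequently, bridges of $S$ whose endpoints converge in space and time converge weakly to a Brownian bridge. Indeed, away from either one of its ends, a bridge has a density with respect to the free walk, and this density converges uniformly to the Brownian one.

\item The Harris inequality: two events that are increasing in the steps of $S$ are positively correlated.

\item Consider $k$ independent bridges of $S$ whose endpoints converge to strictly ordered vectors. Let a floor converge uniformly, either to $-\infty$ or to a continuous function that lies strictly below the limiting endpoints. Then the bridges, conditioned not to cross each other or the floor, are well defined for large $n$ and converge weakly to the corresponding conditioned Brownian bridges. This follows from (F2), because the limiting avoidance event has positive probability and a null boundary \cite[Corollaries 2.9 and 2.10]{CH}.
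\end{enumerate}

\subsection{Walks above a floor}

We start with a crude persistence bound. All that matters is that its exponent is less than $1$.

\begin{lemma}\label{Persist}
Fix $A>0$. For all large $n$ and all grid times $t\in(0,1]$,
\[
\pr_0\big(S(r)\ge Ar\text{ for }r\in[t,1]\big)\ge ct^{3/4}.
\]
\end{lemma}

\begin{proof}
Let $W_j=\xi_1+\dots+\xi_j-pj$. The event asks that $W_j\ge Ajv_n/n$ for $tn\le j\le n$. Put $R=256$. Brownian motion is positive on $[1,R]$ with probability $\pi^{-1}\arcsin R^{-1/2}>R^{-3/4}$. So by (F1) there are $\epsilon>0$ and $m_0\in\N$ such that
\[
E_m=\{W_j\ge\epsilon v_m\text{ for }m\le j\le Rm\}
\]
has probability at least $R^{-3/4}$ for $m\ge m_0$. By regular variation \cite[Theorem 1.5.3]{BGT}, there is $\kappa\in(0,1)$ such that $ARmv_n/n\le\epsilon v_m$ for all large $n$ and all $1\le m\le\kappa n$. For these $m$, the event $E_m$ implies the required inequality on $[m,Rm]$.

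At most $1+\log_R(1/t)$ such blocks cover the range $\max(tn,m_0)\le j\le\kappa n$. For large $n$, the inequality holds on $[1,m_0]$ with probability at least $\pr(\xi>p)^{m_0}$. By (F1) it holds on $[\kappa n,n]$ with probability at least $c$. All these events are increasing, so (F3) completes the proof.
\end{proof}

The next lemma says that a walk confined between a floor and a ceiling can be lifted slightly above the ceiling at a bounded cost, uniformly in the floor.

\begin{lemma}\label{Lift}
Fix $M,\eta>0$ and $\delta\in(0,1]$. There is a bounded function $\omega$ on $[0,\infty)$, tending to $0$ at infinity, such that the following holds for all large $n$. For each grid time $u\in[\delta/2,\delta]$, each $x\in[-M,0]$, each function $g\le0$ and each $R\ge0$,
\begin{equation}\label{lift}
\pr_x\big(g\le S\le0\text{ on }[0,u],\ S(u)\le-R\big)\le\omega(R)\,\pr_x\big(g\le S\le5\eta\text{ on }[0,u],\ S(u)\ge2\eta\big).
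\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We reduce to a floor that lies below a line through the starting point. If $g(0)>x$ there is nothing to prove, so we may set $g(0)=x$. Let $A=4M/\delta$, and let $s\in[0,u]$ be a grid time that maximizes $g(s)-As$. Then $0\ge g(s)\ge x+As$, so $s\le\delta/4$ and $g(s)\ge-M$. If $g\le S\le0$ on $[0,s]$, then $S(s)\in[-M,0]$ and $g(r)\le S(s)+A(r-s)$ for $r\ge s$. By the Markov property at time $s$, it suffices to prove \eqref{lift} when
\[
u\in[\delta/4,\delta]\qquad\text{and}\qquad g(r)\le\min(0,x+Ar)\text{ on }[0,u].
\]

\textbf{Step 2.} We show that such a floor does not force a large jump. Let $G_t=\{S\ge g\text{ on }[0,t]\}$ and $q(t)=\pr_x(G_t)$. The event $G_u$ occurs if $G_t$ does and $S(r)\ge x+Ar$ on $[t+1/n,1]$. So (F3) and Lemma \ref{Persist} give
\[
q(u)\ge c\,(t+1/n)^{3/4}q(t)\qquad\text{for grid times }0\le t<u.
\]
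Let $D$ be the event that some step of $S$ in $[0,u]$ exceeds $\eta$. Summing over the time of this step, we get
\begin{equation}\label{nojump}
\pr_x(G_u\cap D)\le\pr(\xi-p>\eta v_n)\sum_{t<u}q(t)\le Cn\,\pr(\xi-p>\eta v_n)\,q(u)=o(1)\,q(u).
\end{equation}
Here we used $\sum_{j\le n}(n/j)^{3/4}\le4n$ and (F1).

\textbf{Step 3.} Let $\tau$ be the first grid time at which $S\ge3\eta$. The event $\{\tau\le u\}$ is increasing, and it has probability at least $c$ by (F1). Hence $\pr_x(G_u,\tau\le u)\ge cq(u)$. By \eqref{nojump}, for large $n$,
\[
\pr_x\big(\tau\le u,\ G_\tau,\ S(\tau)\le4\eta\big)\ge cq(u)/2.
\]
After time $\tau$, the walk stays within $\eta$ of $S(\tau)$ for a unit of time with probability at least $c$. Since $g\le0$, the probability on the right of \eqref{lift} is therefore at least $cq(u)$. By (F3), the left side of \eqref{lift} is at most
\[
\pr_x\big(G_u,\ S(u)\le-R\big)\le q(u)\,\pr_0\big(S(u)\le M-R\big).
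\]
By (F1), the last probability tends to $0$ as $R\to\infty$, uniformly in $n$ and $u$.
\end{proof}

\subsection{A bridge between two curves}

For a function $X$ on an interval $I$, let $w_I(X,\rho)$ be the supremum of $|X(r)-X(r')|$ over $r,r'\in I$ with $|r-r'|\le\rho$.

\begin{proposition}\label{Bridge}
Fix compact intervals $I\subset\hat I$, a compact set $\mathcal K\subset C(\hat I)$, and $M,\eta,\delta,\epsilon>0$. There are $R,\rho>0$ such that the following holds for all large $n$.

Let $s,t\in\hat I$ be grid times with $s\le\min I-3\delta$ and $t\ge\max I+3\delta$. Let $x,y\ge-M$ and $f\in\mathcal K$, and let $g$ and $F\ge f$ be arbitrary functions. Let $X$ be the bridge of $S$ from $(s,x)$ to $(t,y)$ conditioned on $g\le X\le F$, assumed to be well defined. Put $\cE=\{X\le f-8\eta\text{ on }[s,t]\}$, and let $I'=[s',t']$ be the smallest interval with grid endpoints that contains $I$. Then each of
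\[
\pr\big(\cE,\ X(s')\le-R\big),\qquad \pr\big(\cE,\ w_{I'}(X,\rho)\ge\epsilon\big),\qquad \pr\Big(\cE,\ \min_{I'}(X-g)\le\rho\Big)
\]
is at most $\epsilon$.
\end{proposition}

\begin{proof}
We may assume that $\pr(\cE)>0$. Then $g\le f-8\eta$, $x\le f(s)-8\eta$ and $y\le f(t)-8\eta$. Decrease $\delta$ so that $\delta\le1$ and each function in $\mathcal K$ varies by at most $\eta$ on intervals of length $\delta$. Fix a grid time $u\in[\delta/2,\delta]$.

\textbf{Step 1.} We compare the two end pieces of the path with lifted ones. Put $\ell=f(s)-7\eta$. On $[s,s+u]$ we have
\[
f-8\eta\le\ell,\qquad f-6\eta\le\ell+2\eta,\qquad \ell+5\eta\le f-\eta.
\]
For the walk started from $(s,x)$, define
\begin{align*}
A_-(r)&=\pr\big(g\le S\le f-8\eta\text{ on }[s,s+u],\ S(s+u)\le\ell-r\big),\\
B_-&=\pr\big(g\le S\le f-\eta\text{ on }[s,s+u],\ S(s+u)\ge f(s+u)-6\eta\big).
\end{align*}
Apply Lemma \ref{Lift} to $S-\ell$, with $M+\sup_{\mathcal K}\|f\|_\infty$ in place of $M$. It gives $A_-(r)\le\omega(r)B_-$ for $r\ge0$. Define $A_+(r)$ and $B_+$ in the same way for the reversed walk started from $(t,y)$. After enlarging $\omega$, we also have $A_+(r)\le\omega(r)B_+$.

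\textbf{Step 2.} Let $Z$ be the probability that the walk from $(s,x)$ stays between $g$ and $F$ and ends at $(t,y)$. We claim that
\begin{equation}\label{Z}
Z\ge cB_-B_+/v_n.
\end{equation}
Take a path counted by $B_-$ and one counted by $B_+$. Their inner endpoints lie between $f-6\eta$ and $f-\eta$. The walk started from the first endpoint reaches the second, while staying between $f-8\eta$ and $f$, with probability at least $c/v_n$. Indeed, if this failed along a sequence with $n\to\infty$, we could assume by compactness that the times, the endpoints and $f$ converge. That would contradict (F2), since a Brownian bridge stays with positive probability in an open tube containing its endpoints. The concatenated path lies between $g$ and $F$, so summing over the two end pieces proves \eqref{Z}.

\textbf{Step 3.} The intervals $[s+u,s']$ and $[t',t-u]$ have length at least $\delta$. By (F2), every transition probability across one of them is at most $C/v_n$. If $X(s')\le\ell-2r$, then either $X(s+u)\le\ell-r$, or $X$ drops by at least $r$ across the first interval. Using the transition bound on the second interval, and then Steps 1 and 2, we get
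\[
\pr\big(\cE,\ X(s')\le\ell-2r\big)\le\frac{C}{v_nZ}\big(A_-(r)+A_-(0)\,\omega'(r)\big)A_+(0)\le C\big(\omega(r)+\omega'(r)\big),
\]
where $\omega'(r)=\pr_0(S(s'-s-u)\le-r)$. The right side tends to $0$ uniformly as $r\to\infty$. So we can fix $R$ for which the first probability in the statement is at most $\epsilon/2$.

For a path $\gamma$ on $I'$, let $\pi(\gamma)$ be the probability that the free walk has the same increments as $\gamma$. Using the transition bound on both intervals, we get
\begin{equation}\label{density}
\pr\big(\cE,\ X=\gamma\text{ on }I'\big)\le\frac{C}{v_n^2Z}A_-(0)A_+(0)\,\pi(\gamma)\le\frac{C}{v_n}\,\pi(\gamma).
\end{equation}
On $\cE\cap\{X(s')>-R\}$ there are at most $Cv_n$ possible values of $X(s')$. Hence the second probability is at most $\epsilon/2+C\,\pr(w_{I'}(S,\rho)\ge\epsilon)$. By (F1) this is at most $\epsilon$ for small $\rho$ and large $n$.

Finally, fix the increments of $\gamma$. The condition $0\le\min_{I'}(\gamma-g)\le\rho$ then leaves at most $\rho v_n+1$ possible values of $\gamma(s')$. By \eqref{density}, the third probability is at most $C(\rho+1/v_n)$.
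\end{proof}

\section{Proof of Theorems \ref{Step} and \ref{Dichotomy}}\label{S4}

\subsection{Proof of Theorem \ref{Step}}

Fix a compact interval $I\subset\Lambda$ and $\epsilon>0$. Since curve $k$ is anchored, there are $M>0$ and compact intervals $I_-,I_+\subset\Lambda$, strictly to the left and to the right of $I$, with the following property. For large $N$, with probability at least $1-3\epsilon$, each of them contains a grid time at which $f_k^N\ge-M$. Let $s$ be the first such time in $I_-$ and $t$ the last such time in $I_+$. Let $\hat I$ be the convex hull of $I_-\cup I_+$, and let $3\delta$ be the distance from $I$ to $I_-\cup I_+$.

If $k\ge2$, put $f=F=f_{k-1}^N$. If $k=1$, put $F=\infty$ and let $f$ be a large constant. In both cases, $(k-1)$-goodness gives $\eta>0$ and a compact set $\mathcal K\subset C(\hat I)$ such that, for large $N$,
\[
\pr\big(f\in\mathcal K\text{ and }f_k^N\le f-8\eta\text{ on }\hat I\big)\ge1-\epsilon.
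\]

Condition on $s$ and $t$, on all other curves, and on $f_k^N$ outside $(s,t)$. If $f\in\mathcal K$, then $f_k^N$ on $[s,t]$ is a bridge as in Proposition \ref{Bridge}, with $g=f_{k+1}^N$. So there are $R,\rho>0$ such that, for large $N$, each of the events
\[
\{f_k^N(s')\le-R\},\qquad \{w_{I'}(f_k^N,\rho)\ge\epsilon\},\qquad \Big\{\min_{I'}\big(f_k^N-f_{k+1}^N\big)\le\rho\Big\}
\]
has probability at most $5\epsilon$. Also, $\max_{I'}f_k^N\le\max_{\hat I}f_1^N$ is tight from above. Since $I$ and $\epsilon$ are arbitrary, the first two bounds give tightness of $(f_k^N)$ in $C(\Lambda)$, and the third gives \eqref{sep}. \qed

\subsection{Proof of Theorem \ref{Dichotomy}}

\textbf{Step 1.} We pass the Gibbs property to the limit in the usual way; compare \cite{CH} and \cite[Section 4.3]{Ser}. Let $J\subseteq\Lambda$ be an open interval. Suppose that rescaled $H^{\mathrm{RW}}$-Gibbsian ensembles $(f_1^N,\dots,f_{j+1}^N)$ converge weakly on $J$ to continuous curves $X_1>\dots>X_{j+1}$. We allow $X_{j+1}\equiv-\infty$, which means that $f_{j+1}^N\to-\infty$ in probability, uniformly on compact subsets of $J$. Fix $[a,b]\subset J$. We claim that, given all else on $J$, the curves $X_1,\dots,X_j$ on $[a,b]$ are non-intersecting Brownian bridges above $X_{j+1}$.

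Let $\psi$ be a bounded continuous function of finitely many values of the top $j$ curves at times in $(a,b)$. Let $\phi$ be a bounded continuous function of finitely many values of curve $j+1$, and of the other curves at times in $J\setminus[a,b]$. For large $N$, the Gibbs property between the grid times $[a]$ and $[b]$ gives
\[
\ex\big[\phi(f^N)\psi(f^N)\big]=\ex\big[\phi(f^N)\Psi_N\big],
\]
where $\Psi_N$ is the mean of $\psi$ under the conditioned bridges. In a Skorohod representation, (F4) shows that $\Psi_N$ converges almost surely to the mean of $\psi$ under the conditioned Brownian bridges. Bounded convergence and the monotone class theorem prove the claim. The statement for a smaller block of curves follows by conditioning on the remaining ones.

\textbf{Step 2.} By \eqref{sep} and the portmanteau theorem, every subsequential limit of $(f_1^N,\dots,f_k^N)$ is strictly ordered. Step 1 with $j=k-1$ and $J=\Lambda$ now proves (i).

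\textbf{Step 3.} Suppose that curve $k+1$ is not anchored. Then there are $\kappa>0$ and an interval $J$ of the stated form such that
\[
\limsup_{N\to\infty}\pr\Big(\max_If_{k+1}^N<-M\Big)>\kappa\qquad\text{for all compact intervals }I\subset J\text{ and all }M.
\]
Let compact intervals $I_m$ increase to $J$. Choose $N_m\uparrow\infty$ such that the events $E_m=\{\max_{I_m}f_{k+1}^{N_m}<-m\}$ have probability at least $\kappa$.

Conditioning on $E_m$ multiplies probabilities by at most $1/\kappa$. So it preserves the tightness and the separation of the top $k$ curves. Along a subsequence, these curves converge to some $X$ under $\pr$, and to some strictly ordered $Y$ under $\pr(\,\cdot\mid E_m)$. The inequality $\ex\phi\ge\kappa\,\ex[\phi\mid E_m]$, for bounded continuous $\phi\ge0$, passes to the limit and gives \eqref{dom}.

The event $E_m$ depends only on curve $k+1$, so the top $k+1$ curves are still $H^{\mathrm{RW}}$-Gibbsian given $E_m$. Under this conditioning, curve $k+1$ tends to $-\infty$ on $J$. Step 1 with $j=k$ shows that $Y$ has the full Brownian Gibbs property on $J$. \qed

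\section{No big max and no low min}\label{S5}

In this section we prove Proposition \ref{NoBigMax} and Theorem \ref{Three}.

\subsection{Proof of Proposition \ref{NoBigMax}}

As in \cite{CH,CD}, the idea is that a high peak would raise the top curve at a time where we control it. The following lemma makes this work for every jump law.

\begin{lemma}\label{Chord}
Let $\mu$ be arbitrary, and let $L$ be a $\mu$-bridge on $\ii{0,m}$ conditioned to stay above some function. Let $w_1,\dots,w_m$ be its increments minus their average, and let $Q=\sum_iw_i^2$. If $\delta>0$ and $\delta m\le j\le(1-\delta)m$, then with $c=\delta^6/64$,
\[
\pr\Big(L(j)\ge\frac{m-j}{m}L(0)+\frac jmL(m)+c\sqrt Q\ \Big|\ Q\Big)\ge c.
\]
\end{lemma}

\begin{proof}
Condition on the multiset of increments, and assume that $Q>0$. Their order is a uniform permutation, conditioned on the event that the path stays above the floor. Exchanging an increment with a larger one that comes later raises the path. So it preserves both this event and the event in the statement. By \cite[Theorem 1]{JLL}, two sets of permutations that are closed under such exchanges are positively correlated under the uniform measure. We may therefore remove the floor.

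The height above the chord at time $j$ is then the sum $U$ of $j$ of the $w_i$, sampled without replacement. We have $\ex U=0$ and
\[
\ex U^2=\frac{j(m-j)}{m(m-1)}\,Q\in[\delta^2Q,Q].
\]
By \cite[Theorem 4]{Hoe}, the mean of a convex function of $U$ can only increase if we sample with replacement. Hence $\ex U^4\le(j/m)\sum_iw_i^4+3(jQ/m)^2\le4Q^2$. H\"older's inequality gives $\ex U^+=\frac12\ex|U|\ge\delta^3\sqrt Q/4$. The Paley--Zygmund inequality then gives $\pr(U\ge\delta^3\sqrt Q/8)\ge\delta^6/64$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{NoBigMax}]
Let $d<u$ be points of $\Lambda$ such that $h^N(d)$ is tight from below and $h^N(u)$ is tight from above. We claim that $\max_If_1^N$ is tight from above for each compact interval $I\subset\Lambda\cap(u,\infty)$. After enlarging $I$ slightly, it suffices to bound the maximum over its grid times.

Let $\tau$ be the last grid time in $I$ at which $f_1^N\ge R$, if there is one. For large $N$, the ratio $([u]-[d])/(\tau-[d])$ lies in $[\delta,1-\delta]$, where $\delta>0$ depends only on $d,u,I$. Resample the top curve between $[d]$ and $\tau$. For $M,R>0$, Lemma \ref{Chord} gives
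\[
c\,\pr\big(\tau\text{ exists},\ h^N(d)\ge-M\big)\le\pr\big(h^N(u)\ge\delta R-M\big).
\]
Choosing first $M$ and then $R$ large proves the claim. Its mirror image, with $d>u$, is proved in the same way.

Now let $t_1<t_2<t_3$ be tight times. The pair $(d,u)=(t_3,t_2)$ controls compact subsets of $\Lambda\cap(-\infty,t_2)$. In particular, $h^N(u)$ is tight from above at $u=(t_1+t_2)/2$. The pair $(t_1,u)$ then controls compact subsets of $\Lambda\cap(u,\infty)$. These two open intervals cover $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{Three}}

For convex $H^{\mathrm{RW}}$ we may use the monotone coupling of \cite[Lemma 3.1]{Ser}, which needs no other assumption on the jumps. It states that raising the entry data, the exit data and the floor of non-crossing bridges raises their law stochastically, provided both laws are well defined.

By Proposition \ref{NoBigMax}, the sequence is $0$-good. We show that $f_k^N(r)$ is tight from below for all $k\ge2$ and $r\in(t_1,t_3)$. Then all curves are anchored on $(t_1,t_3)$, and the first observation of Section \ref{S2.4}, applied on that interval, gives the theorem.

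Fix $\delta>0$ so small that the intervals $[t_i-2\delta,t_i+2\delta]$, $i=1,3$, lie in $\Lambda\setminus\{r\}$. Let $V_i$ be the set of grid times from $[t_i-\delta]$ to $[t_i+\delta]$.

\textbf{Step 1.} We show that $\max_{V_i}f_k^N$ is tight from below for $i=1,3$. If not, then along a subsequence $\pr(\max_{V_i}f_k^N\le-M_N)\ge2\epsilon$, for some $\epsilon>0$ and $M_N\to\infty$. By $0$-goodness there is $M$ such that, with probability at least $\epsilon$, this event occurs and $f_1^N\le M$ at both ends of $V_i$.

In that case, resample the top $k-1$ curves on $V_i$. Raise the floor to $-M_N$, and raise both endpoints of curve $j$ to the lattice points nearest to $M+k-j$. By (F4), the raised ensemble converges to $k-1$ non-intersecting Brownian bridges $Y$ with no floor. Monotone coupling and Lemma \ref{Mass} give
\[
\limsup_{N\to\infty}\pr\big(h^N(t_i)\le-x\big)\ge\epsilon\,\pr\big(Y_1(t_i)<-x\big)\ge ce^{-Cx^2}\qquad\text{for all }x\ge0.
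\]
This contradicts the assumption that $t_i$ is thin.

\textbf{Step 2.} Fix $\epsilon>0$. By Step 1 there is $M$ such that, with probability at least $1-\epsilon$ for large $N$, the curve $f_k^N$ is at least $-M$ somewhere in each of $V_1$ and $V_3$. Let $s$ be the first such time in $V_1$ and $t$ the last such time in $V_3$.

Resample the top $k$ curves on $[s,t]$. Remove the floor, and lower both endpoints of curve $j$ to the lattice points nearest to $-M-j$. By (F4) and compactness, the value at time $r$ of the lowest resulting curve is tight, uniformly in $s$ and $t$. By monotone coupling, $\limsup_N\pr(f_k^N(r)\le-R)\le2\epsilon$ for large $R$. \qed

\section{Counterexamples}\label{S6}

In this section we prove Theorem \ref{Counter}. Here $p=1/2$, $v_n=\sqrt n/2$, $c_N=0$ and $K_N=N$. The Gibbs property says that the conditional law is uniform on ordered paths with steps in $\{0,1\}$.

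\subsection{Proof of Theorem \ref{Counter}(i)}

Let $n=N$, $T=N^2$ and $r=e^{-2\lambda/\sqrt n}$. On $\ii{-T,T}$ set $L_2(s)=\dots=L_N(s)=\min(s,0)$. This is the highest path between its endpoints, so these curves are determined by their endpoints and by $L_N$.

Let $\pr(L_1(0)=j)=(1-r^2)r^{2j}$ for $j\ge0$. Independently, let the steps of $L_1$ be independent, equal to $1$ with probability $r/(1+r)$ after time $0$ and with probability $1/(1+r)$ before time $0$. The probability of a path $L$ is proportional to
\[
r^{2L(0)}\,r^{L(T)-L(0)}\,r^{L(-T)-L(0)}\,\mathbf 1\{L(0)\ge0\}=r^{L(T)+L(-T)}\,\mathbf 1\{L\ge L_2\}.
\]
Hence the ensemble is $H^{\mathrm{RW}}$-Gibbsian. By Donsker's theorem, $f_1^N$ converges to $E+W(t)-\lambda|t|$. On the other hand, $f_2^N(t)=-\sqrt n\,|t|$ on compact sets for large $N$. \qed

\begin{remark}\label{Two}
Take $n$ even and let every curve equal $\min(s,n/2)$. This is an $H^{\mathrm{RW}}$-Gibbsian ensemble with $h^N(0)=h^N(1)=0$ and $h^N(1/2)\to\infty$. So two thin times do not imply tightness between them.
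\end{remark}

\subsection{Proof of Theorem \ref{Counter}(ii)}

Adding the same independent random affine function to all curves preserves the Brownian Gibbs property. We use this freedom to match the marginals of the Airy line ensemble with those of an ensemble that sometimes has only one curve.

Let $\cL$ be the parabolic Airy line ensemble, normalized to have the Brownian Gibbs property \cite[Theorem 3.1]{CH}. The characteristic function of $\cL_1(t)$ is $\varphi_t(x)=\varphi_0(x)e^{-ixt^2/\sqrt2}$. It is smooth, because the Tracy--Widom law has all moments. Choose $\epsilon>0$ such that $\varphi_0\ne0$ on $[-2\epsilon,2\epsilon]$. For a finite signed measure $\nu$ on $\R^2$, write $\hat\nu(x,y)=\int e^{i(ax+by)}\,d\nu(a,b)$.

\textbf{Step 1.} We find a probability measure $\rho$ and a finite signed measure $\nu$ of total mass $1$ such that
\begin{equation}\label{match}
\varphi_t(x)\,\hat\nu(x,tx)=e^{-tx^2/2}\,\hat\rho(x,tx)\qquad\text{for all }x\in\R,\ t\in[0,1].
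\end{equation}
Choose $\rho$ so that $\hat\rho$ is smooth and supported in the disc of radius $\epsilon$. For example, take its density proportional to $|\hat\psi|^2$, where $\psi$ is a bump function with small support. Let $\chi$ be smooth, real, compactly supported, and equal to $1$ on $[0,1]$. Define
\[
G(x,t)=\chi(t)\Big(\frac{e^{-tx^2/2}}{\varphi_t(x)}-1\Big),\qquad \Psi(x,y)=\hat\rho(x,y)\,G(x,y/x)\quad\text{for }0<|x|\le\epsilon,
\]
and set $\Psi=0$ elsewhere. The function $G$ is smooth for $|x|<2\epsilon$ and vanishes at $x=0$. The function $\Psi$ is compactly supported in a cone $|y|\le C|x|$. It follows that $\Psi$ is smooth away from the origin, and that its derivatives of order $j$ are $O(|(x,y)|^{1-j})$.

A smooth dyadic partition of unity now gives $\Psi=\sum_{m\ge m_0}2^{-m}\Psi_m(2^m\,\cdot\,)$, where the $\Psi_m$ are supported in a fixed annulus and bounded in $C^4$. Their inverse Fourier transforms are bounded in $L^1$, and dilating $\Psi_m$ does not change this norm. So $\Psi$ is the Fourier transform of a finite measure $\nu'$. This measure is real, because $\Psi(-x,-y)=\overline{\Psi(x,y)}$, and its mass is $\Psi(0,0)=0$. Then $\nu=\rho+\nu'$ satisfies \eqref{match}.

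\textbf{Step 2.} Write $\nu=\nu_+-\nu_-$ with $\nu_\pm\ge0$, and let $q=1/\nu_+(\R^2)\in(0,1]$. Let $\cL^\pm$ be obtained by adding $A+Bt$ to every curve of $\cL$, where $(A,B)$ is independent of $\cL$ with law proportional to $\nu_\pm$. If $\nu_-=0$, then $q=1$ and we put $\cL^-=\cL$. Let $U(t)=W(t)+A+Bt$, where $W$ is a Brownian motion and $(A,B)$ is independent with law $\rho$. By \eqref{match},
\begin{equation}\label{mix}
\mathrm{Law}\big(\cL_1^+(t)\big)=(1-q)\,\mathrm{Law}\big(\cL_1^-(t)\big)+q\,\mathrm{Law}\big(U(t)\big)\qquad\text{for all }t\in[0,1].
\end{equation}

\textbf{Step 3.} We realize these three processes as limits of discrete ensembles on $\ii{0,n}$. Fix $N$ and sample $\cL^\pm$. Let $L_N$ be a lattice path whose rescaling is closest to $\cL_N^\pm$ in the uniform norm on $[0,1]$. For $i<N$, round $\cL_i^\pm(0)$ and $\cL_i^\pm(1)$ to the lattice, and sample the curves uniformly given these data. If no configuration is admissible, take all curves equal to $0$. By (F4) and the Brownian Gibbs property, the rescaled ensemble converges to $(\cL_1^\pm,\dots,\cL_N^\pm)$ as $n\to\infty$. Letting $n=n_N$ grow fast enough, we obtain sequences that converge to $\cL^+$ and to $\cL^-$.

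For $U$, let $L_1$ be a free bridge between the rounded values of $U(0)$ and $U(1)$, or the zero path if there is no such bridge. Let all other curves be constant, equal to $L_1(0)-n$. Then $f_1^N$ converges to $U$, while $f_2^N\to-\infty$.

The first of the two required sequences is the one that converges to $\cL^+$. The second is the mixture, with weights $1-q$ and $q$, of the sequences for $\cL^-$ and $U$. It is not tight, and by \eqref{mix} its top curve has the same limiting one-point marginals as the first. \qed

\section*{Appendix}

Here we prove Proposition \ref{Tilt}.

\begin{proof}
\textbf{Step 1.} Let the three times be $t_1<t_2<t_3$. For $i=1,2$, let $\nu_i^N$ be the empirical law of the increments of $L_1^N$ between $\lfloor t_in\rfloor$ and $\lfloor t_{i+1}n\rfloor$. Their means tend to $p$ in probability. Apply Lemma \ref{Chord} between the two outer times, with $j$ the middle time. Together with the hypothesis, it shows that $Q/n$ is tight. So the second moments of the $\nu_i^N$ are tight.

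The probability measures on $\Z$ with second moment at most $R$ form a compact subset of $\ell^1(\Z)$, on which the mean is continuous. Hence, along a subsequence, $(\nu_1^N,\nu_2^N)$ converges weakly to a pair $(\nu_1,\nu_2)$ of random probability measures with mean $p$ and finite variance.

\textbf{Step 2.} Let $d\ge1$ and $a,a+d,b,b+d\in\ii{\alpha,\beta}$. Fix one step in each of the two time intervals, and change their values from $(a,b+d)$ to $(a+d,b)$. This map is injective and raises the top curve, so it preserves the ordering. By the Gibbs property, it multiplies the probability of a configuration by $\mu(a+d)\mu(b)/(\mu(a)\mu(b+d))$. It changes the empirical laws by $O(1/n)$.

Weight the configurations by a bounded Lipschitz function $\phi\ge0$ of the empirical laws, average over the two chosen steps, and let $N\to\infty$. With $r_i=\nu_i/\mu$, we get $\ex[\phi\,r_1(a)r_2(b+d)]\le\ex[\phi\,r_1(a+d)r_2(b)]$. Since $\phi$ is arbitrary, almost surely
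\begin{equation}\label{swap}
r_1(a)\,r_2(b+d)\le r_1(a+d)\,r_2(b).\tag{A.1}
\end{equation}

\textbf{Step 3.} By \eqref{swap} with $b=a$, every term of the sum
\[
\sum_{a<a'}(a'-a)\big(\nu_1(a')\nu_2(a)-\nu_1(a)\nu_2(a')\big)
\]
is nonnegative. The sum is the difference of the two means, which is $0$. So all terms vanish, and $\nu_1=\nu_2$. Write $r=r_1=r_2$. Using \eqref{swap} with $d=1$, and again with $a$ and $b$ exchanged, we get $r(a)r(b+1)=r(a+1)r(b)$.

Since $p\in(\alpha,\beta)$, there are $a_0<\beta$ and $b_0\ge\alpha$ with $r(a_0)>0$ and $r(b_0+1)>0$. Then $r(a_0+1)>0$, and $r(b+1)=r(b)\,r(a_0+1)/r(a_0)$ whenever $b,b+1\in\ii{\alpha,\beta}$. Thus almost every realization of $\nu_1$ is an exponential tilt of $\mu$ with mean $p$ and finite variance.
\end{proof}

\end{document}
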